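\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{natbib}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\vphi}{\varphi}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dq}{D^{(\mathrm q)}}
\newcommand{\De}{D^{(\mathrm e)}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
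\newtheorem{remark}[theo]{Remark}
\newtheorem{assu}[theo]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\vglue20pt
\centerline{\huge\bf The quantization complexity of}
\medskip
\centerline{\huge\bf locally self-similar random fields}
\bigskip\bigskip\bigskip

{\leftskip=1truecm \rightskip=1truecm \baselineskip=15pt \small
\noindent{\slshape\bfseries Summary.}
We find the strong asymptotics of the quantization error, the entropy coding error and the distortion rate function for every random field that satisfies Kolmogorov's moment condition and is, to first order, a random linear image of a self-similar field with ergodic increments. The formula holds in the supremum norm and in all $L^q$-norms. It covers It\^o processes with matrix-valued volatility, stochastic Volterra equations, rough differential equations driven by fractional Brownian motion, the nonlinear stochastic heat equation and the KPZ equation. The key step is to show that coding complexity is additive over disjoint regions, however these depend on each other.
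\bigskip

}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}\label{intro}

We are interested in the amount of information needed to describe a random continuous function with high accuracy. The original is an $\IR^d$-valued random field $X$ on $T=[0,1)^n$, continuous up to the boundary. Fix a norm $|\cdot|$ on $\IR^d$ and $q\in[1,\infty]$. We write $\|f\|$ for the norm of $L^q(T,\IR^d)$, $\|f\|_T$ for the essential supremum norm, and $\|\xi\|_p=\IE[|\xi|^p]^{1/p}$ for moments.

A \emph{reconstruction} is a discrete random element $\hat X$ of the space $\IB$ of bounded Borel functions $T\to\IR^d$. Minimizing $\IE[\|X-\hat X\|^p]^{1/p}$ under one of the constraints
$$
\log|\mathrm{range}(\hat X)|\le r,\qquad \IH(\hat X)\le r,\qquad I(X;\hat X)\le r
$$
gives the \emph{quantization error} $\Dq(r|X,p)$, the \emph{entropy coding error} $\De(r|X,p)$ and the \emph{distortion rate function} $D(r|X,p)$. Here $\IH$ is entropy and $I$ is mutual information, so that $D\le\De\le\Dq$. The three quantities do not change if $\hat X$ is required to be continuous, as one sees by applying the Neumann heat semigroup for a short time.

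In finite dimensions, a single theorem describes the quantization error as $r\to\infty$. Zador's formula reduces a general density to the uniform distribution and an integral of the density (see \cite{GL00}). For stochastic processes, strong asymptotics have been obtained one class at a time. \cite{LP04} treat Gaussian vectors in Hilbert spaces. \cite{DS06} show that for fractional Brownian motion with Hurst index $H$, both $r^H\Dq$ and $r^H\De$ converge to a constant that does not depend on $p$, in the supremum norm and in $L^q$.

The starting point of the present work is the article of \cite{Der04}. It concerns diffusions $dX=b\,dt+\sig\,dW$ with a \emph{scalar} H\"older continuous coefficient $\sig$, and proves that in the supremum norm
\begin{equation}\label{eq:der}
\Dq(r|X,p)\sim K\;\IE\Bigl[\Bigl(\int_0^1\sig_t^2\,dt\Bigr)^{p/2}\Bigr]^{1/p}\,r^{-1/2},
\end{equation}
where $K$ is the constant of the Wiener process. Entropy coding and the matching result for $L^p$-distortion are given in \cite{Der08a,Der08b}. The proof of (\ref{eq:der}) writes the martingale part as a time changed Wiener process and decouples the time change by an enlargement of filtration. The first step is not available for a matrix $\sig$. Neither step is available without a semimartingale structure.

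Outside this setting the literature provides orders of convergence. \cite{LP08} derive upper bounds in $L^q$ from the mean regularity of a process. \cite{CDMR09} find the order $r^{-1/2}$ for smooth nondegenerate systems. \cite{HY26} recently proved the bound $O(r^{-1/2})$ in the supremum norm for It\^o processes with matrix-valued integrands. Quantizations of rough differential equations are studied by \cite{PS11} and \cite{CRS19}. We know of no published analogue of (\ref{eq:der}) for general systems in the supremum norm, for equations with fractional noise, or for nonlinear stochastic partial differential equations.

We shall prove one formula that contains all these cases. To state it, fix exponents $a_1,\dots,a_n\ge1$ and set
$$
\lam\circ t=(\lam^{a_1}t_1,\dots,\lam^{a_n}t_n),\qquad \rho(s,t)=\max_i|s_i-t_i|^{1/a_i},
$$
$$
\alpha=a_1+\dots+a_n,\qquad \frac1\beta=\frac1\alpha+\frac1q .
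$$
The role of the uniform distribution in Zador's formula is played by a \emph{model field} $G$.

\begin{assu}[G]
$G=(G_t)_{t\in\IR^n}$ is a continuous $\IR^e$-valued field with $G_0=0$, and $\|G\|_T$ has moments of all orders. For all $\lam>0$ and $u\in\IR^n$, the fields $(\lam^{-1}G_{\lam\circ t})_t$ and $(G_{u+t}-G_u)_t$ have the same law as $G$. The action of $\IZ^n$ given by the latter shifts is ergodic.
\end{assu}

Examples are the Wiener process ($\alpha=2$), fractional Brownian motion ($\alpha=1/H$), and the solution with stationary increments of the linear stochastic heat equation, called the \emph{pinned string} by \cite{MT02} ($a_1=4$, $a_2=2$, $\alpha=6$). The field $G$ need not be Gaussian.

\begin{assu}[C]
There are $m>\alpha$, $C<\infty$ and $\Sigma\in L^m(\Omega\times T,\IR^{d\times e})$ such that
\begin{equation}\label{eq:kol}
\|X_0\|_m<\infty,\qquad \|X_t-X_s\|_m\le C\rho(s,t)\qquad(s,t\in T),
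\end{equation}
and such that for every $u\in\IR^n$, as $\lam\downarrow0$,
\begin{equation}\label{eq:diff}
\lam^{-1}\bigl(X_{t+\lam\circ u}-X_t-\Sigma_t(G_{t+\lam\circ u}-G_t)\bigr)\to0\quad\text{in }(\IP\otimes dt)\text{-measure}.
\end{equation}
\end{assu}

Condition (\ref{eq:diff}) is a weak form of the notion of a controlled path of \cite{Gub04}. The coefficient $\Sigma$ may be discontinuous and degenerate, and it may depend on $G$ in an arbitrary way. A \emph{codebook of rate $r$} is a set $\cC\subset\IB$ with at most $e^r$ elements, and $\dist(X,\cC)=\min_{y\in\cC}\|X-y\|$. Our main result is the following.

\begin{theo}\label{theo:main}
Assume (G). For every $A\in\IR^{d\times e}$ the limit
$$
\kappa(A)=\lim_{r\to\infty}r^{1/\alpha}\Dq(r|AG,p)
$$
exists, is finite, does not depend on $p>0$, and is continuous in $A$. Assume also (C), let $0<p<m$, and put
$$
K_X=\Bigl(\int_T\kappa(\Sigma_t)^\beta\,dt\Bigr)^{1/\beta}.
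$$
Then, as $r\to\infty$:
\begin{enumerate}
\item[(i)] There are codebooks $\cC_r$ of rate $r$ with $r^{1/\alpha}\dist(X,\cC_r)\to K_X$ in probability. All codebooks $\cC_r'$ of rate $r$ satisfy $\IP(r^{1/\alpha}\dist(X,\cC_r')\le K_X-\eta)\to0$ for every $\eta>0$.
\item[(ii)] $r^{1/\alpha}\Dq(r|X,p)\to\|K_X\|_p$.
\item[(iii)] $r^{1/\alpha}\De(r|X,p)$ and $r^{1/\alpha}D(r|X,p)$ both converge to $\|K_X\|_{p\alpha/(p+\alpha)}$.
\end{enumerate}
\end{theo}

The second theorem lists equations to which this applies. Write $B^H$ for $e$-dimensional standard fractional Brownian motion, and $c_H$ for the constant that normalizes its Mandelbrot--Van Ness kernel, so that $c_{1/2}=1$.

\begin{theo}\label{theo:ex}
Assumptions (G) and (C) hold in the following cases, and $\kappa(A)>0$ for $A\ne0$.
\begin{enumerate}
\item[(a)] \emph{It\^o and Volterra processes.} Let $H\in(0,1)$, $m>2\vee\frac1H$, and
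$$
X_t=x_0+c_H\int_0^t(t-u)^{H-1/2}\,(b_u\,du+\sig_u\,dW_u)
$$
with predictable $b,\sig$ and $\sup_u(\|b_u\|_m+\|\sig_u\|_m)<\infty$. Here $G=B^H$ and $\Sigma=\sig$.
\item[(b)] \emph{Rough differential equations.} Let $H\in(\frac14,1)$ and let $X$ solve the equation $dX=b(X)\,dt+V(X)\,dB^H$, $X_0=x_0$, in the sense of geometric rough paths, with $b,V\in C_b^\infty$. Here $G=B^H$, $\Sigma=V(X)$, and $m$ is arbitrary.
\item[(c)] \emph{The stochastic heat equation.} Let $m>6$ and let $X$ be the restriction to $[0,1)^2$ of the mild solution of
$$
\partial_1v=\tfrac12\partial_2^2v+b+\sig\dot W\quad\text{on }(0,1]\times\IR,
$$
with a bounded Lipschitz initial value and scalar predictable fields $b,\sig$ satisfying $\sup_z(\|b_z\|_m+\|\sig_z\|_m)<\infty$. Here $G$ is the pinned string and $\Sigma=\sig$.
\item[(d)] \emph{The KPZ equation.} Let $X=\log v$, where $v$ solves the equation in (c) with $b=0$, $\sig=v$ and initial value $1$. Here $G$ is the pinned string, $\Sigma=1$, and $m$ is arbitrary.
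\end{enumerate}
\end{theo}

Cases (a) and (c) include all equations whose coefficients are Lipschitz functions of the solution. For instance, in the supremum norm an It\^o process with any matrix $\sig$ satisfies
$$
\sqrt r\,\Dq(r|X,p)\to\IE\Bigl[\Bigl(\int_0^1\kappa(\sig_t)^2\,dt\Bigr)^{p/2}\Bigr]^{1/p},
$$
which is (\ref{eq:der}) when $\sig$ is scalar. For the heat equation with noise coefficient $\sig(v)$ one gets
$$
r^{1/6}\Dq(r|X,p)\to\kappa(1)\;\IE\Bigl[\Bigl(\int_{[0,1]^2}|\sig(v_z)|^6\,dz\Bigr)^{p/6}\Bigr]^{1/p}.
$$
As for the Wiener process, the constants of the model fields are not explicit in the supremum norm. For $q=2$ they are. For example, all three errors of the KPZ equation are then equivalent to $\kappa(1)r^{-1/6}$ with $\kappa(1)\approx0.468$ (Section~\ref{sec:const}).

\begin{remark}
It matters that (\ref{eq:diff}) compares $X$ with one and the same field $G$ everywhere. A process that runs through the same Brownian increments on $[0,\frac12)$ and on $[\frac12,1)$ looks Brownian in law near almost every point. Its constant in the supremum norm is nevertheless $K/\sqrt2$.
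\end{remark}

The proof uses neither a time change nor a filtration. It has three steps.
\begin{enumerate}
\item Replace $\Sigma$ by a piecewise constant field with finitely many possible values. The difference has small oscillations and is cheap to code.
\item For a \emph{deterministic} piecewise constant coefficient, show that the costs of the pieces add up. Discretized at the relevant scale, $G$ has a finite entropy rate. This alone forces disjoint regions to share only $o(r)$ nats.
\item Prove the resulting bounds in probability. They then hold for finitely many coefficients at once, and hence for a random choice among them. This replaces the decoupling in \cite{Der04}.
\end{enumerate}
Several tools are borrowed. Concatenating block codes, and passing from a lower bound in mean to one in probability by mixing two codes, are ideas of \cite{DS06}. Our Lagrangian is the classical one of rate distortion theory (\cite{Ber71}), and sample converses for ergodic sources go back to \cite{Kie91}. The auxiliary code is an adaptive tree code in the manner of \cite{BS67} and \cite{CDDD01}. For Lipschitz coefficients, local linearizations of the heat equation such as (\ref{eq:diff}) are known (see \cite{FKM15}).

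Section~\ref{sec:osc} bounds the coding cost of a field by its oscillations. Section~\ref{sec:free} introduces a free energy, which is computed for the model field in Section~\ref{sec:model} and for $X$ in Section~\ref{sec:X}. Sections~\ref{sec:quant} and~\ref{sec:ent} deduce Theorem~\ref{theo:main}. The last two sections deal with the equations and with their constants.

\section{Oscillations and the coding problem}\label{sec:osc}

Until the end of Section~\ref{sec:ent} we assume (G) and (C), and we fix $p$ and $\nu$ with $\alpha\vee p<\nu<m$. The letter $C$ denotes finite constants that may change from line to line.

Let $\cD_j$ be the partition of $T$ into half-open boxes with side lengths $2^{-\lceil ja_i\rceil}$. These partitions are nested, $|\cD_j|\le2^n2^{j\alpha}$, and each box has a bounded number of children. Put $\osc_Bf=\sup_{s,t\in B}|f(t)-f(s)|$.

A cube is covered by $O(\delta^{-\alpha})$ balls of $\rho$-radius $\delta$. Hence Kolmogorov's chaining argument shows that a continuous field $U$ on $T$ or $[-1,1]^n$ with $\|U_t-U_s\|_m\le\rho(s,t)$ satisfies
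\begin{equation}\label{eq:chain}
\Bigl\|\sup_{\rho(s,t)\le\delta}|U_t-U_s|\Bigr\|_m\le C\delta^{1-\alpha/m}\qquad(0<\delta\le1).
\end{equation}
By rescaling,
\begin{equation}\label{eq:osc}
\|\osc_BX\|_m\le C2^{-j}\qquad(B\in\cD_j,\ j\ge0).
\end{equation}
The field $G$ satisfies (\ref{eq:kol}) and (\ref{eq:osc}) for every $m$.

A \emph{prior} is a probability measure $Q$ on a countable subset of $\IB$. For a random field $R$ and $\eps>0$ let
$$
h(R,\eps)=\inf_Q\IE\bigl[-\log Q(y:\|R-y\|_T\le\eps)\bigr].
$$
We call $f$ \emph{piecewise continuous} if it is uniformly continuous on each box of some $\cD_k$. With $\psi(x)=x^{1/2}\wedge x^\nu$, set
$$
V_\eps(f)=1+(\|f\|_T/\eps)^{1/2}+\sum_{j\ge0}\sum_{B\in\cD_j}\psi(\osc_Bf/\eps).
$$

\begin{lemma}\label{le:tree}
For every $\eps>0$ there are a prior $Q^\eps$ and a measurable map $\pi_\eps$ such that all piecewise continuous $f$ satisfy
$$
\|f-\pi_\eps f\|_T\le\eps\qquad\text{and}\qquad-\log Q^\eps(\pi_\eps f)\le CV_\eps(f).
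$$
\end{lemma}

\begin{proof}
Choose $c>0$ such that every point of $\IR^d$ is within $\eps/2$ of $c\eps\IZ^d$. For a box $B$, let $f_B$ be the value of $f$ at its lower corner, rounded to this lattice. Call $B$ \emph{split} if $\osc_Bf>\eps/2$. The split boxes form a finite tree. Define $\pi_\eps f=f_B$ on each maximal box $B$ that is not split. The error is at most $\eps$.

Mark the root $T$ and each child $B$ of a split box $B'$ with two items: a bit that says whether $B$ is split, and the vector $(f_B-f_{B'})/(c\eps)\in\IZ^d$. For the root, use $f_T/(c\eps)$. The marked tree determines $\pi_\eps f$. Give each bit the weight $\frac12$, and each $z\in\IZ^d$ a probability weight proportional to $(1+|z|)^{-d-1}$. The products of these weights are the probabilities of the finite outcomes of a branching process. They sum to at most one, and are therefore dominated by the weights of a prior $Q^\eps$.

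The root contributes at most $C\log(2+\|f\|_T/\eps)$ to $-\log Q^\eps(\pi_\eps f)$. The children of a split box $B'$ contribute at most $C\log(2+\osc_{B'}f/\eps)$. This is at most $C\psi(\osc_{B'}f/\eps)$, because $\osc_{B'}f/\eps>\frac12$.
\end{proof}

For a piecewise continuous random field $R$ with $\IE\|R\|_T^\nu<\infty$ we introduce the seminorm
$$
[R]=\limsup_{j\to\infty}\omega_j(R),\qquad
\omega_j(R)=2^j\Bigl(\frac1{|\cD_j|}\sum_{B\in\cD_j}\IE[(\osc_BR)^\nu]\Bigr)^{1/\nu}.
$$

\begin{lemma}\label{le:small}
If $[R]<\infty$, then $\IH(\pi_\eps R)<\infty$ for every $\eps>0$, and
$$
\limsup_{\eps\downarrow0}\eps^\alpha h(R,\eps)\le C[R]^\alpha,
$$
where $C$ does not depend on $R$.
\end{lemma}

\begin{proof}
Both $\IH(\pi_\eps R)$ and $h(R,\eps)$ are at most $C\,\IE V_\eps(R)$. Since $\IE\psi(\xi)\le\psi(\|\xi\|_\nu)$ for $\xi\ge0$, level $j$ contributes at most $C2^{j\alpha}\psi(2^{-j}\omega_j(R)/\eps)$ to this mean. As $\frac12<\alpha<\nu$,
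$$
\sum_{j\ge0}2^{j\alpha}\psi(2^{-j}x)\le Cx^\alpha\qquad(x>0).
$$
Given $w>[R]$, apply this with $x=w/\eps$ to the levels with $\omega_j(R)\le w$. The finitely many other terms are $O(\eps^{-1/2})$. Hence $\IE V_\eps(R)$ is finite and at most $C(w/\eps)^\alpha+o(\eps^{-\alpha})$.
\end{proof}

\begin{lemma}\label{le:ui}
For large $r$ there are codebooks $\cB_r$ of rate $r$ such that the variables $(r^{1/\alpha}\dist(X,\cB_r))^p$ are uniformly integrable.
\end{lemma}

\begin{proof}
Put $\eps_i=2^ir^{-1/\alpha}$. Let $\cB_r$ consist of the zero function and of all $y$ with $Q^{\eps_i}(y)\ge e^{-r/2}$ for some integer $0\le i\le r$. This set has at most $1+(r+1)e^{r/2}\le e^r$ elements. As $p<\nu$, it suffices to show that
$$
\IP(\dist(X,\cB_r)>\eps_i)\le C2^{-i\nu}\qquad(i\ge0).
$$
For $i\le r$, this event implies $V_{\eps_i}(X)\ge r/C$. Now $V_{\eps_i}(X)\le1+V'+V''$, where
$$
V'=\Bigl(\frac{\|X\|_T}{\eps_i}\Bigr)^{1/2}+\sum_{2^{j\alpha}\le r}\sum_{B\in\cD_j}\Bigl(\frac{\osc_BX}{\eps_i}\Bigr)^{1/2},\qquad
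V''=\sum_{2^{j\alpha}>r}\sum_{B\in\cD_j}\Bigl(\frac{\osc_BX}{\eps_i}\Bigr)^{\nu}.
$$
By (\ref{eq:osc}), $\|V'\|_{2\nu}\le Cr2^{-i/2}$ and $\IE V''\le Cr2^{-i\nu}$. Markov's inequality gives the claim. For $i>r$ we use the zero function: $\IP(\|X\|_T>\eps_i)\le C2^{-im}r^{m/\alpha}\le C2^{-i\nu}$.
\end{proof}

\section{The free energy of a prior}\label{sec:free}

Let $\vphi(x)=x^q$ if $q<\infty$. If $q=\infty$, let $\vphi=0$ on $[0,1]$ and $\vphi=\infty$ on $(1,\infty)$. For $s>0$, a function $f$, a prior $Q$ and a random field $U$, define
$$
\Phi_s(f)=s\,\vphi(s^{1/\alpha}\|f\|),\qquad
F_s(f,Q)=-\log\sum_yQ(y)\,e^{-\Phi_s(f-y)},
$$
$$
J_s(U)=\inf_Q\IE F_s(U,Q).
$$
The parameter $s$ will be of the order of the rate, and $s^{-1/\alpha}$ of the order of the error. The penalty $\Phi_s$ is additive over functions with disjoint supports, and
\begin{equation}\label{eq:hom}
\Phi_s(cf)=\Phi_{|c|^\beta s}(f)\qquad(c\ne0).
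\end{equation}
Giving $Q$ the weight $w$ in a mixture of priors increases $F_s$ by at most $\log(1/w)$. For $\theta\in(0,1)$ we write $s^+=(1-\theta)^{-\beta}s$ and $s^-=(1-\theta)^\beta s$.

\begin{lemma}\label{le:calc}
\begin{enumerate}
\item[(i)] Let $B_1,\dots,B_N$ be disjoint, and let $Q$ be the law of $\sum1_{B_i}Y_i$ for independent $Y_i$ with laws $Q_i$. Then $F_s(\sum1_{B_i}f_i,Q)\le\sum F_s(1_{B_i}f_i,Q_i)$.
\item[(ii)] For all priors $Q,Q'$,
$$
F_s(f+g,Q*Q')\le F_{s^+}(f,Q)+\theta s-\log Q'(y:\|g-y\|_T\le\theta s^{-1/\alpha}).
$$
In particular, $J_s(U+R)\le J_{s^+}(U)+\theta s+h(R,\theta s^{-1/\alpha})$.
\item[(iii)] $J_s(U)=\inf_Y\{I(U;Y)+\IE\Phi_s(U-Y)\}$, where $Y$ runs through all reconstructions.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the additivity of $\Phi_s$. For (ii), convexity gives $\vphi(x+x')\le\vphi(x/(1-\theta))+\theta$ whenever $0\le x'\le\theta$. Together with (\ref{eq:hom}) this yields $\Phi_s(f+g-y-y')\le\Phi_{s^+}(f-y)+\theta s$ whenever $\|g-y'\|_T\le\theta s^{-1/\alpha}$. Now sum over $y$ and $y'$.

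Part (iii) is the Gibbs variational principle. If $Y$ has law $Q$ and $\Psi\ge0$ is measurable, then Jensen's inequality, applied conditionally on $U$, gives
\begin{equation}\label{eq:gibbs}
\IE\Bigl[-\log\sum_yQ(y)e^{-\Psi(U,y)}\Bigr]\le I(U;Y)+\IE\Psi(U,Y).
\end{equation}
Conversely, let $\IE F_s(U,Q)<\infty$, and let $Y$ have conditional weights proportional to $Q(y)e^{-\Phi_s(U-y)}$. Then $\IE F_s(U,Q)-\IE\Phi_s(U-Y)$ is the mean relative entropy of this conditional law with respect to $Q$. That mean is at least $I(U;Y)$.
\end{proof}

\begin{defi}
Let $\Lambda\ge0$ be an integrable random variable. A field $U$ has \emph{free energy} $\Lambda$ if, as $s\to\infty$,
\begin{align}
\inf_Q\IE\bigl(F_s(U,Q)/s-\Lambda\bigr)_+&\to0,\tag{U}\\
\sup_Q\IE\bigl(\Lambda-F_s(U,Q)/s\bigr)_+&\to0.\tag{L}
\end{align}
\end{defi}

\begin{lemma}\label{le:mean}
Suppose that (U) holds. Then (L) is equivalent to $\liminf J_s(U)/s\ge\IE\Lambda$.
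\end{lemma}

\begin{proof}
Clearly (L) implies the inequality. For the converse, let $Q_s^*$ be priors that realize (U), let $Q$ be arbitrary, and put $\bar F=F_s(U,\frac12(Q+Q_s^*))$. Then $\bar F\le F_s(U,Q)\wedge F_s(U,Q_s^*)+\log2$. Hence $\IE(\bar F/s-\Lambda)_+\to0$ uniformly in $Q$, and
\begin{align*}
\IE\bigl(\Lambda-F_s(U,Q)/s\bigr)_+-\frac{\log2}s&\le\IE(\Lambda-\bar F/s)_+\\
&\le\IE(\bar F/s-\Lambda)_++\IE\Lambda-J_s(U)/s .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{le:stab}
Suppose that $U_k$ has free energy $\Lambda_k$, that $\Lambda_k\to\Lambda$ in $L^1$, and that $[U-U_k]\to0$. Then $U$ has free energy $\Lambda$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:small},
$$
\limsup_{s\to\infty}s^{-1}h\bigl(\pm(U-U_k),\theta s^{-1/\alpha}\bigr)\le\delta_k:=C\theta^{-\alpha}[U-U_k]^\alpha .
$$
We apply Lemma~\ref{le:calc}(ii) to $U=U_k+(U-U_k)$ and to $U_k=U+(U_k-U)$. This gives
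\begin{align*}
\limsup_s\,\inf_Q\IE(F_s(U,Q)/s-\Lambda)_+&\le\IE\bigl((1-\theta)^{-\beta}\Lambda_k-\Lambda\bigr)_++\theta+\delta_k,\\
\IE\Lambda_k&\le(1-\theta)^{-\beta}\liminf_sJ_s(U)/s+\theta+\delta_k .
\end{align*}
Let $k\to\infty$, then $\theta\downarrow0$, and use Lemma~\ref{le:mean}.
\end{proof}

\section{Coding the model field}\label{sec:model}

For $A\in\IR^{d\times e}$ let
$$
\ell(A)=\liminf_{s\to\infty}J_s(AG)/s .
$$

\begin{lemma}\label{le:ell}
The function $\ell$ is finite and continuous, and $\ell(cA)=|c|^\beta\ell(A)$.
\end{lemma}

\begin{proof}
Homogeneity follows from (\ref{eq:hom}) and $\ell(0)=0$. Since $[G]<\infty$, Lemmas~\ref{le:small} and~\ref{le:calc}(ii) give
$$
\ell(A)\le(1-\theta)^{-\beta}\ell(A')+\theta+C\theta^{-\alpha}|A-A'|^\alpha
$$
for all $A$, $A'$ and $\theta$. This implies finiteness and continuity.
\end{proof}

For $\lam\in(0,1]$ we cut $\IR^n$ into the \emph{cells} $\lam\circ(z+T)$, $z\in\IZ^n$, and set
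$$
G^z_u=\lam^{-1}\bigl(G_{\lam\circ(z+u)}-G_{\lam\circ z}\bigr)\qquad(u\in T).
$$
By (G), the family $(G^z)_{z\in\IZ^n}$ is stationary and ergodic, and its law does not depend on $\lam$.

Given functions $f^z$ on $T$, let $\langle f^z\rangle$ be the function on $T$ whose value at $\lam\circ(z+u)$ is $\lam f^z(u)$. Then
$$
G=\langle G^z\rangle+G^\square\quad\text{on }T,
$$
where $G^\square$ equals $G_{\lam\circ z}$ on the cell with index $z$. For a box $B\subset T$, let $I_B$ be the set of indices of the cells that meet $B$. It is a lattice box. As $\lam\downarrow0$, all its sides tend to infinity and $|I_B|\sim|B|\lam^{-\alpha}$. A change of variables shows that
\begin{equation}\label{eq:cells}
\Phi_s(1_B\langle f^z\rangle)\le\sum_{z\in I_B}\Phi_{s\lam^\alpha}(f^z).
\end{equation}

\begin{lemma}\label{le:corner}
Let $A(\cdot)$ be a bounded deterministic matrix function on $T$. Then for all $\lam\in(0,1]$ and $\eps>0$,
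$$
h(A(\cdot)G^\square,\eps)\le C\lam^{-\alpha}\log(2+\lam/\eps).
$$
\end{lemma}

\begin{proof}
Round the values $G_{\lam\circ z}$, $z\in I_T$, to $c\eps\IZ^e$, with $c$ so small that the resulting error in $A(\cdot)G^\square$ is at most $\eps$. Assign to each $z\in I_T\setminus\{0\}$ a neighbour in $I_T$ that is closer to $0$. Since $G_0=0$, the rounded values are determined by the differences between these neighbours. Give these differences independent polynomial weights, as in Lemma~\ref{le:tree}. The increments of $G$ between neighbours have mean size $O(\lam)$. So each of the at most $2^n\lam^{-\alpha}$ differences costs at most $C\log(2+\lam/\eps)$ in mean.
\end{proof}

\begin{lemma}\label{le:up}
For every box $B\subset T$ and every $A$, the field $1_BAG$ satisfies (U) with $\Lambda=|B|\ell(A)$.
\end{lemma}

\begin{proof}
Fix $\theta\in(0,1)$. There are arbitrarily large $s_0$ that admit a prior $Q$ with
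$$
\IE F_{s_0}(AG,Q)\le s_0(\ell(A)+\theta).
$$
For large $s$, define $\lam$ by $s^+\lam^\alpha=s_0$. Let $Q_s$ be the law of $1_B\langle Y^z\rangle$, where the $Y^z$ are independent with law $Q$. By (\ref{eq:cells}),
$$
F_{s^+}\bigl(1_BA\langle G^z\rangle,Q_s\bigr)\le\sum_{z\in I_B}F_{s_0}(AG^z,Q).
$$
By the mean ergodic theorem, the right hand side divided by $s^+$ converges in $L^1$ to a constant that is at most $|B|(\ell(A)+\theta)$. Lemma~\ref{le:corner} gives
$$
h(1_BAG^\square,\theta s^{-1/\alpha})\le C\,\frac{s^+}{s_0}\log\bigl(2+s_0^{1/\alpha}/\theta\bigr)\le\theta s,
$$
provided that $s_0$ was chosen large enough. Combine the two bounds by Lemma~\ref{le:calc}(ii), and let $\theta\downarrow0$.
\end{proof}

In particular, $\limsup J_s(1_BAG)/s\le|B|\ell(A)$. On the other hand, Lemma~\ref{le:calc}(i) gives $J_s(AG)\le\sum_{B\in\cD_k}J_s(1_BAG)$, and the left hand side is at least $s\ell(A)-o(s)$. Therefore
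\begin{equation}\label{eq:box}
J_s(1_BAG)/s\to|B|\ell(A)\qquad(B\in\cD_k).
\end{equation}
The next lemma is the central one. It says that nothing is saved by coding the boxes jointly, even if they carry different matrices.

\begin{lemma}\label{le:add}
Let $U=\sum_{B\in\cD_k}1_BA_BG$ with deterministic matrices $A_B$. Then $U$ has free energy $\sum_B|B|\ell(A_B)$.
\end{lemma}

\begin{proof}
Property (U) follows from Lemmas~\ref{le:up} and~\ref{le:calc}(i). By Lemma~\ref{le:mean} it remains to bound $J_s(U)$ from below.

\emph{Step 1: discretization.} Fix $\theta\in(0,1)$ and a large $s_0$. For $s\ge s_0$, define $\lam$ by $s\lam^\alpha=s_0$. Choose $\delta>0$ with $\delta\max_B|A_B|\le\frac12\theta s_0^{-1/\alpha}$, and put
$$
Z^z=\pi_\delta(G^z),\qquad\tilde U=\sum_B1_BA_B\langle Z^z\rangle .
$$
The field $(Z^z)$ is stationary and discrete, and its law does not depend on $s$. By Lemma~\ref{le:small}, $\IH(Z^0)<\infty$.

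The difference $U-\tilde U$ is within $\frac12\theta s^{-1/\alpha}$ of $\sum_B1_BA_BG^\square$ in the supremum norm. By Lemma~\ref{le:corner} we can take $s_0$ so large that $h(R,\theta s^{-1/\alpha})\le\theta s$ for $R=\pm(U-\tilde U)$ and for each $R=1_B(U-\tilde U)$. Lemma~\ref{le:calc}(ii) then gives
\begin{equation}\label{eq:two}
J_s(\tilde U)\le J_{s^+}(U)+2\theta s,\qquad J_{s^-}(1_BU)\le J_s(1_B\tilde U)+2\theta s .
\end{equation}

\emph{Step 2: disjoint boxes share little information.} Write $Z_B=(Z^z)_{z\in I_B}$. Entropy is monotone, subadditive and shift invariant. So there is a finite entropy rate $\bar h$ with $\IH((Z^z)_{z\in I})/|I|\to\bar h$ along lattice boxes $I$ whose sides all tend to infinity. Consequently,
$$
\Delta_s:=\sum_{B\in\cD_k}\IH(Z_B)-\IH(Z_T)=o(s).
$$
Let $Y$ be a reconstruction for $\tilde U$. The field $\tilde U$ is a function of $Z_T$, and we may take $Y$ conditionally independent of $Z_T$ given $\tilde U$. As $I_T=\bigcup_BI_B$,
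\begin{align*}
I(\tilde U;Y)=\IH(Z_T)-\IH(Z_T|Y)&\ge\IH(Z_T)-\sum_B\IH(Z_B|Y)\\
&=\sum_BI(Z_B;Y)-\Delta_s\;\ge\;\sum_BI(1_B\tilde U;1_BY)-\Delta_s .
\end{align*}
Moreover, $\Phi_s(\tilde U-Y)=\sum_B\Phi_s(1_B\tilde U-1_BY)$. By Lemma~\ref{le:calc}(iii),
$$
J_s(\tilde U)\ge\sum_BJ_s(1_B\tilde U)-\Delta_s .
$$

\emph{Step 3: conclusion.} Together with (\ref{eq:two}) and (\ref{eq:box}), this yields
$$
(1-\theta)^{-\beta}\liminf_s\frac{J_s(U)}s\ge(1-\theta)^\beta\sum_B|B|\ell(A_B)-2\theta(1+|\cD_k|).
$$
Let $\theta\downarrow0$.
\end{proof}

\section{The free energy of $X$}\label{sec:X}

Call a random matrix field \emph{simple} if it takes finitely many values and is constant in $t$ on the boxes of some fixed $\cD_k$.

\begin{lemma}\label{le:simple}
If $\Sigma'$ is simple, then $\Sigma'G$ has free energy $\int_T\ell(\Sigma_t')\,dt$.
\end{lemma}

\begin{proof}
There are finitely many fields $U^1,\dots,U^N$ as in Lemma~\ref{le:add}, with free energies $\Lambda^i$, and a random index $\iota$ such that $\Sigma'G=U^\iota$ and $\int\ell(\Sigma')\,dt=\Lambda^\iota$. For every prior $Q$,
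$$
\bigl(\Lambda^\iota-F_s(U^\iota,Q)/s\bigr)_+\le\sum_i\bigl(\Lambda^i-F_s(U^i,Q)/s\bigr)_+ ,
$$
which gives (L). If $Q$ is the average of priors $Q^1,\dots,Q^N$, then
$$
\bigl(F_s(U^\iota,Q)/s-\Lambda^\iota\bigr)_+\le\sum_i\bigl(F_s(U^i,Q^i)/s-\Lambda^i\bigr)_++\frac{\log N}s,
$$
which gives (U). Both inequalities hold pointwise, whatever the dependence between $\iota$ and $G$.
\end{proof}

\begin{theo}\label{theo:free}
The field $X$ has free energy $\Lambda_X=\int_T\ell(\Sigma_t)\,dt$.
\end{theo}

\begin{proof}
Let $B_j(t)$ be the box of $\cD_j$ that contains $t$. We first show that
\begin{equation}\label{eq:Oj}
O_j(t):=2^j\osc_{B_j(t)}(X-\Sigma_tG)\to0\quad\text{in }L^\nu(\Omega\times T),
\end{equation}
where $\Sigma_t$ is held fixed inside the oscillation.

View the expression in (\ref{eq:diff}) as a function $U_\lam(u)$ of $u\in[-1,1]^n$, and set it to zero for those $t$ with $t+\lam\circ[-1,1]^n\not\subset T$. These $t$ have vanishing measure as $\lam\downarrow0$. The modulus of continuity of the part of $U_\lam$ that comes from $X$ is controlled by (\ref{eq:chain}), uniformly in $\lam$ and $t$. The other part is $\Sigma_t$ times a copy of $G$. Hence the family $(U_\lam)$ is equicontinuous in measure, and (\ref{eq:diff}) implies $\sup_u|U_\lam(u)|\to0$ in measure.

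Since $B_j(t)\subset t+2^{-j}\circ[-1,1]^n$, we get $O_j\to0$ in measure. By (\ref{eq:osc}) and H\"older's inequality, $(O_j)$ is bounded in $L^{\nu'}(\Omega\times T)$ for $\nu<\nu'<m$. This proves (\ref{eq:Oj}).

Now choose simple fields $\Sigma^k\to\Sigma$ in $L^m(\Omega\times T)$. For fixed $k$ and large $j$,
$$
2^j\osc_{B_j(t)}(X-\Sigma^kG)\le O_j(t)+|\Sigma_t-\Sigma^k_t|\;2^j\osc_{B_j(t)}G .
$$
Taking norms in $L^\nu(\Omega\times T)$, we obtain
$$
[X-\Sigma^kG]\le C\|\Sigma-\Sigma^k\|_{L^m(\Omega\times T)}\to0 .
$$
By Lemma~\ref{le:ell} and $\beta\le\alpha<m$, we also have $\int\ell(\Sigma^k_t)\,dt\to\Lambda_X$ in $L^1$. The assertion follows from Lemmas~\ref{le:simple} and~\ref{le:stab}.
\end{proof}

\section{The quantization complexity of $X$}\label{sec:quant}

Let $c_*=(\alpha/\beta)^{\beta/\alpha}(q/\beta)^{\beta/q}$, with $c_*=1$ for $q=\infty$. By the weighted inequality of arithmetic and geometric means,
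\begin{equation}\label{eq:leg}
\min_{x>0}\bigl(x+\vphi(\gamma x^{-1/\alpha})\bigr)=c_*\gamma^\beta\qquad(\gamma>0).
\end{equation}
For the moment we \emph{define} $\kappa(A)=(\ell(A)/c_*)^{1/\beta}$, so that $\Lambda_X=c_*K_X^\beta$. We write $B(f,\eps)=\{y:\|f-y\|\le\eps\}$.

\begin{lemma}\label{le:low}
For every $\eta>0$,
$$
\lim_{r\to\infty}\sup_Q\IP\Bigl(Q\bigl(B(X,(K_X-\eta)r^{-1/\alpha})\bigr)\ge e^{-r}\Bigr)=0 .
$$
\end{lemma}

\begin{proof}
Fix $\gamma>0$. Let $x$ be the minimizer in (\ref{eq:leg}), and put $s=r/x$. If $Q(B(X,\gamma r^{-1/\alpha}))\ge e^{-r}$, then
$$
F_s(X,Q)\le r+s\vphi(\gamma x^{-1/\alpha})=sc_*\gamma^\beta .
$$
By (L), the probability that this happens while $K_X\ge\gamma+\eta/2$ tends to zero, uniformly in $Q$. The ball in the statement is empty if $K_X<\eta$. Otherwise, some positive multiple $\gamma$ of $\eta/2$ lies in $(K_X-\eta,K_X-\eta/2]$. Since $K_X<\infty$ almost surely, finitely many such $\gamma$ suffice up to an event of arbitrarily small probability.
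\end{proof}

\begin{lemma}\label{le:code}
There are codebooks $\cC_r$ of rate $r$ with $(r^{1/\alpha}\dist(X,\cC_r)-K_X)_+\to0$ in probability.
\end{lemma}

\begin{proof}
Let $Q_s$ be priors that realize (U) for $X$, and abbreviate $F_s=F_s(X,Q_s)$. By (U) and (L), $F_s/s\to\Lambda_X$ in probability. Put
$$
x=\beta\Lambda_X/\alpha,\qquad w=\beta\Lambda_X/q,\qquad v_\eta=(w+\eta)^{1/q},
$$
with $w=0$ and $v_\eta=1$ for $q=\infty$. Then $x+w=\Lambda_X$ and $x^{1/\alpha}v_0=K_X$. We claim that for every $\eta>0$,
\begin{equation}\label{eq:ball}
\IP\Bigl(Q_s\bigl(B(X,v_\eta s^{-1/\alpha})\bigr)\ge e^{-s(x+2\eta)}\Bigr)\to1 .
\end{equation}
For $q=\infty$ this is (U).

For $q<\infty$, abbreviate $\Phi=\Phi_s(X-y)$ and consider the random probability weights $\tilde Q(y)=Q_s(y)e^{F_s-\Phi}$. For $|\delta|<\frac12$ we have $(1+\delta)\Phi_s=\Phi_{s'}$ with $s'=(1+\delta)^{\beta/q}s$. Applying (L) at $s'$ gives
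\begin{align*}
\frac1s\log\sum_y\tilde Q(y)e^{-\delta\Phi}=\frac{F_s-F_{s'}(X,Q_s)}s
&\le\Lambda_X\bigl(1-(1+\delta)^{\beta/q}\bigr)+o_\IP(1)\\
&\le-\delta w+C\delta^2\Lambda_X+o_\IP(1).
\end{align*}
The exponential Chebyshev inequality, with small $\delta$ of either sign, shows that $\tilde Q(|\Phi/s-w|\le\eta)\to1$ in probability. Hence, with probability tending to one,
$$
Q_s\bigl(\Phi\le s(w+\eta)\bigr)\ge\tfrac12e^{-F_s+s(w-\eta)}\ge e^{-s(x+2\eta)} .
$$
This is (\ref{eq:ball}).

Now fix an integer $N$, and let $\bar Q_r$ be the average of the priors $Q_{r/\xi}$ over $\xi\in\{\eta,2\eta,\dots,N\eta\}$. On the event $\{x+4\eta\le N\eta\}$, one of these $\xi$ lies in $[x+3\eta,x+4\eta]$. By (\ref{eq:ball}), on this event and outside a set of vanishing probability,
$$
\bar Q_r\Bigl(B\bigl(X,(x+4\eta)^{1/\alpha}v_\eta\,r^{-1/\alpha}\bigr)\Bigr)\ge N^{-1}e^{-r(1-1/N)} .
$$
A sample of $\lfloor e^r\rfloor$ independent points from $\bar Q_r$, drawn independently of $X$ and $\Sigma$, meets such a ball with probability tending to one. By Fubini's theorem there are deterministic codebooks $\cC_r$ of rate $r$ with
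$$
\limsup_r\IP\Bigl(r^{1/\alpha}\dist(X,\cC_r)>(x+4\eta)^{1/\alpha}v_\eta\Bigr)\le\IP(x+4\eta>N\eta).
$$
Let $N\to\infty$ and then $\eta\downarrow0$, and pass to a diagonal sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}, (i) and (ii)]
Lemma~\ref{le:low}, applied to the uniform distribution on a codebook, gives the lower bound in (i). Together with Lemma~\ref{le:code}, this proves (i). The lower bound in (i) and Fatou's lemma give $\liminf r^{1/\alpha}\Dq(r|X,p)\ge\|K_X\|_p$.

Take $\cB_r$ from Lemma~\ref{le:ui}. The set $\cC_r^*=\cC_{r-1}\cup\cB_{r-1}$ is a codebook of rate $r$. By (i) and uniform integrability, $K_X\in L^p$ and
\begin{equation}\label{eq:Lp}
r^{1/\alpha}\dist(X,\cC^*_r)\to K_X\quad\text{in }L^p .
\end{equation}
This proves (ii).

Finally, the field $AG$ satisfies (C) for every $m$, with $\Sigma=A$. So (ii) identifies our function $\kappa$ with the limit in the statement of the theorem. It is continuous by Lemma~\ref{le:ell}.
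\end{proof}

\section{Entropy coding and the distortion rate function}\label{sec:ent}

Put $\tau=p\alpha/(p+\alpha)$. Since $D\le\De$, part (iii) of Theorem~\ref{theo:main} follows from the next two lemmas.

\begin{lemma}
$\limsup r^{1/\alpha}\De(r|X,p)\le\|K_X\|_\tau$.
\end{lemma}

\begin{proof}
Let $\xi>0$ be a random variable with finitely many values and mean one. Let $\hat X$ be a point nearest to $X$ in the codebook $\cC^*_{\xi(r-\IH(\xi))}$. Then $\IH(\hat X)\le\IH(\xi)+\IH(\hat X|\xi)\le r$, and (\ref{eq:Lp}) gives
$$
r^{p/\alpha}\IE\|X-\hat X\|^p\to\IE[K_X^p\,\xi^{-p/\alpha}] .
$$
Choose $\xi=\zeta_N/\IE\zeta_N$ with $\zeta_N=N\wedge(\lfloor NK_X^\tau+1\rfloor/N)$. Then $\zeta_N\le K_X^\tau+1$ and $K_X^p\zeta_N^{-p/\alpha}\le K_X^\tau+K_X^p$. By dominated convergence, the above limit tends to $\IE[K_X^\tau]^{1+p/\alpha}=\|K_X\|_\tau^p$ as $N\to\infty$.
\end{proof}

\begin{lemma}
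$\liminf r^{1/\alpha}D(r|X,p)\ge\|K_X\|_\tau$.
\end{lemma}

\begin{proof}
We may assume that $\|K_X\|_\tau>0$. Let $\mu>0$, and let $Y$ be a reconstruction with law $Q$ and $I(X;Y)\le r$. By (\ref{eq:gibbs}),
$$
1+\mu r^{p/\alpha}\IE\|X-Y\|^p\ge\IE\Bigl[-\frac1r\log S\Bigr],\qquad
S=\sum_yQ(y)e^{-\mu r^{1+p/\alpha}\|X-y\|^p}\le1 .
$$
Fix $\eta>0$ and an integer $N$. On $\{K_X>\eta\}$, put $\eps_0=\infty$ and $\eps_i=(K_X-\eta)(i\eta r)^{-1/\alpha}$. By Lemma~\ref{le:low}, outside a set whose probability tends to zero uniformly in $Q$, we have $Q(B(X,\eps_i))\le e^{-i\eta r}$ for $0\le i\le N$. Splitting the sum into shells gives
$$
S\le e^{-N\eta r}+\sum_{i=0}^{N-1}\exp\bigl(-i\eta r-\mu r^{1+p/\alpha}\eps_{i+1}^p\bigr).
$$
Hence, with $g(\gamma)=\inf_{x>0}(x+\mu\gamma^px^{-p/\alpha})$,
$$
-\frac1r\log S\ge N\eta\wedge\bigl(g((K_X-\eta)_+)-\eta\bigr)-\frac{\log(N+1)}r .
$$
On $\{K_X\le\eta\}$ this inequality is trivial. Letting $r\to\infty$, $N\to\infty$ and $\eta\downarrow0$, we find
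$$
1+\mu\liminf_r r^{p/\alpha}D(r|X,p)^p\ge\IE g(K_X).
$$
For $\gamma>0$, the infimum defining $g(\gamma)$ is attained at $x=(\mu p/\alpha)^{\tau/p}\gamma^\tau$. Choose $\mu$ such that this equals $\gamma^\tau/\IE K_X^\tau$. Then $\IE g(K_X)=1+\mu\|K_X\|_\tau^p$.
\end{proof}

\section{Stochastic equations}\label{sec:ex}

We now verify (G) and (C) in the cases of Theorem~\ref{theo:ex}. Positivity of $\kappa$ is shown in the next section.

Let $W$ be an $\IR^e$-valued white noise on $\IR^n$. We regard the first coordinate as time, with a filtration $(\cF_{z_1})$ for which $W$ is a martingale measure in the sense of \cite{Wal86}. If the noise is given only for positive times, we extend it independently. Let $k:\IR^n\to\IR$ be a Borel function that vanishes for $z_1\le0$ and satisfies
$$
k(\lam\circ z)=\lam^{1-\alpha/2}k(z),\qquad k_u:=k(u-\cdot)-k(-\,\cdot)\in L^2(\IR^n)\quad(u\in\IR^n).
$$

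\begin{propo}\label{prop:conv}
The field $G_t=\int k_t\,dW$ satisfies (G). Let $m\ge2$ with $m>\alpha$, and let $\sig$ be a predictable matrix field that vanishes for $z_1\notin(0,1]$ and has $\sup_z\|\sig_z\|_m<\infty$. Then
$$
M_t=\int k(t-z)\,\sig_z\,W(dz)
$$
satisfies (C) with $\Sigma=\sig$.
\end{propo}

\begin{proof}
We have $k_{t+u}(z)-k_t(z)=k_u(z-t)$ and $\|k_{\lam\circ u}\|_{L^2}=\lam\|k_u\|_{L^2}$. Changing one coordinate at a time gives $\|k_t-k_s\|_{L^2}\le C\rho(s,t)$. So $G$ is Gaussian and self-similar with stationary increments, and it has a continuous version. Its increments are ergodic because they are a factor of white noise.

Since $M_t=\int k_t(z)\sig_zW(dz)$, the inequalities of Burkholder and Minkowski give (\ref{eq:kol}). For fixed $u$, the expression in (\ref{eq:diff}) is
$$
\Delta_\lam\sig(t)=\int g_\lam(z-t)\sig_z\,W(dz)-\sig_t\int g_\lam(z-t)\,W(dz),\qquad g_\lam=\lam^{-1}k_{\lam\circ u}.
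$$
It is linear in $\sig$. We have $\|g_\lam\|_{L^2}=\|k_u\|_{L^2}$, and for every $\delta>0$,
\begin{equation}\label{eq:tail}
\int_{\rho(z,0)>\delta}g_\lam(z)^2\,dz=\int_{\rho(z,0)>\delta/\lam}k_u(z)^2\,dz\to0 .
\end{equation}
Write $\sig=\sig^1+\sig^2+\sig^3$. Here $\sig^1$ is the part of $\sig$ outside $[-1,2]^n$. The field $\sig^2$ is a finite sum of terms $\xi1_B$, where $B$ is a bounded box and $\xi$ is bounded and measurable at the initial time of $B$. By density of such sums, $\sig^3$ can be made as small as we like in $L^2(\Omega\times\IR^n)$.

By It\^o's isometry and (\ref{eq:tail}), $\Delta_\lam\sig^1(t)\to0$ in $L^2(\IP)$ for $t\in T$. Next,
$$
\Delta_\lam(\xi1_B)(t)=\xi\int g_\lam(z-t)\bigl(1_B(z)-1_B(t)\bigr)W(dz),
$$
which tends to zero in $L^2(\IP)$ for $t\notin\partial B$, again by (\ref{eq:tail}). Finally, It\^o's isometry, Fubini's theorem and the Cauchy--Schwarz inequality give
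$$
\|\Delta_\lam\sig^3\|_{L^1(\Omega\times T)}\le C\|k_u\|_{L^2}\|\sig^3\|_{L^2(\Omega\times\IR^n)}
$$
uniformly in $\lam$. Hence $\Delta_\lam\sig\to0$ in measure.
\end{proof}

Assumption (C) is not affected by adding a field $N$ with $N_0\in L^m$ and $\|N_t-N_s\|_m\le C\rho(s,t)^{\gamma}$ for some $\gamma>1$. We call such a field \emph{negligible}.

\begin{proof}[Proof of (G) and (C) in Theorem~\ref{theo:ex}]
(a) Apply Proposition~\ref{prop:conv} with $a_1=1/H$ and $k(z)=c_Hz^{H-1/2}1_{\{z>0\}}$. Then $G=B^H$. The drift term is negligible, because
$$
\int_0^1|k(t-z)-k(s-z)|\,dz\le C|t-s|^{1\wedge(H+1/2)} .
$$

(b) Take $\gamma<H$ close to $H$. The $\gamma$-H\"older norm of the canonical rough path over $(t,B^H_t)$ has all moments (\cite{FV10}, Chapter~15). The Euler estimate for rough differential equations (\cite{FV10}, Corollary~10.15) gives
$$
|X_t-X_s-V(X_s)(B^H_t-B^H_s)|\le\xi\,|t-s|^{1\wedge2\gamma},
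$$
where $\xi$ is bounded by a polynomial in that norm. As $1\wedge2\gamma>H$ and $V$ is bounded, both (\ref{eq:kol}) and (\ref{eq:diff}) follow.

(c) Apply Proposition~\ref{prop:conv} with $(a_1,a_2)=(4,2)$ and the heat kernel $k$. The condition $k_u\in L^2$ holds and $G$ is the pinned string (\cite{MT02}). The solution of the homogeneous equation has increments of order $|t_1-s_1|^{1/2}+|t_2-s_2|\le2\rho(s,t)^2$. The integral $\int_{(0,1]\times\IR}|k(t-z)-k(s-z)|\,dz$ obeys a bound of the same order. Thus the contributions of the initial value and of the drift are negligible.

(d) The field $v$ has bounded moments of all orders, so by (c) it satisfies (C) with $\Sigma=v$ for every $m$. It is strictly positive (\cite{Mue91}), and $v_{(1,0)}$ has negative moments of all orders (\cite{CJK12}). By time reversal, $v_t$ has the law of the total mass at time $t_1$ of the solution started from a Dirac measure. This mass is a martingale, so Jensen's inequality bounds the negative moments of $v_t$ uniformly on $T$. Now (\ref{eq:kol}) follows from
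$$
|\log v_t-\log v_s|\le|v_t-v_s|\,(v_t^{-1}+v_s^{-1}).
$$
Condition (\ref{eq:diff}) with $\Sigma=1$ follows by Taylor expansion of the logarithm.
\end{proof}

\section{The constants}\label{sec:const}

Let $\cL=\partial_1-\frac12\partial_2^2$. The pinned string solves $\cL G=\dot W$ in the sense of distributions.

\begin{proof}[Proof of the positivity of $\kappa$ in Theorem~\ref{theo:ex}]
If $G=B^H$ and $A\ne0$, then some coordinate of $AG$ is a nonzero multiple of a scalar fractional Brownian motion. Its constant is positive by \cite{DS06}.

For the pinned string, take $\chi\in C_c^\infty((0,1)^2)$ with $\int\chi^2=1$. Let $N$ be an integer, so that $r=N^6$ cells with $\lam=1/N$ tile $T$. For each of them put
$$
\xi_z(f)=N\int_T\cL^*\chi(u)\,f(\lam\circ(z+u))\,du .
$$
The $\xi_z(G)$ are independent standard normal variables, and $\sum_z|\xi_z(f)|\le CN^7\|f\|$. Thus $\|G-y\|\le\delta/N$ confines $(\xi_z(G))$ to an $\ell^1$-ball of radius $C\delta r$ in $\IR^r$. Such a ball has volume at most $(2eC\delta)^r$, which is less than $e^{-2r}$ for small $\delta$. Hence every codebook of rate $r$ has $\IP(\dist(G,\cC)\le\delta r^{-1/6})\le e^{-r}$, and $\kappa(1)\ge\delta$.
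\end{proof}

From now on $|\cdot|$ is the Euclidean norm. We use the following result of \cite{LP04}. If the ordered covariance eigenvalues of a centered Gaussian vector in a Hilbert space are equivalent to $cj^{-b}$ with $b>1$, then its squared quantization error for $p=2$ is equivalent to
\begin{equation}\label{eq:LP}
\frac{b^b}{2^{b-1}(b-1)}\;c\,r^{1-b}.
\end{equation}

\begin{propo}
Let $q=2$. For $G=B^H$, with $b=2H+1$ and $\beta=2/b$,
$$
\kappa(A)=\Bigl(\frac{b^b\,\Gamma(b)\sin(\pi H)}{2^{b-1}(b-1)\pi^b}\Bigr)^{1/2}\bigl(\tr(AA^{\top})^{\beta/2}\bigr)^{1/\beta}.
$$
For the pinned string,
$$
\kappa(1)=2\,(2/3)^{1/6}c_0^{2/3}\approx0.468,\qquad c_0=\frac{\sqrt2}{\pi^2}\int_0^1\sqrt{1-x^4}\,dx .
$$
\end{propo}

\begin{proof}
The eigenvalues of scalar fractional Brownian motion are equivalent to $\Gamma(b)\sin(\pi H)(\pi j)^{-b}$ (\cite{Bro03}). Those of $AB^H$ are their products with the eigenvalues of $AA^\top$. Ordering them produces the extra factor $(\tr(AA^\top)^{1/b})^b$, and (\ref{eq:LP}) gives the first formula.

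For the second formula we may, by Theorem~\ref{theo:main}, replace $G$ by any field that satisfies (C) with $\Sigma=1$. Let $\hat W(j,l)$ be the Fourier coefficients of $W$ on $T$, and take
$$
U_t=\sum_{(j,l)\in\IZ^2\setminus\{0\}}\frac{\hat W(j,l)}{2\pi ij+2\pi^2l^2}\,e^{2\pi i(jt_1+lt_2)} .
$$
There are $O(R^6)$ indices with $|j|^{1/4}\vee|l|^{1/2}\in[R,2R)$. Each of them contributes $O(R^{-8}(1\wedge R\rho(s,t))^4)$ to $\IE|U_t-U_s|^2$. Summing over dyadic $R$ gives (\ref{eq:kol}). In the open square, $\cL(U-G)$ is constant. So $U-G$ is smooth there, and (\ref{eq:diff}) holds.

The covariance eigenvalues of $U$ are $(4\pi^2j^2+4\pi^4l^4)^{-1}$. Comparing the number of lattice points with the area shows that the number of eigenvalues above $x$ is equivalent to $c_0x^{-3/4}$ as $x\downarrow0$. Apply (\ref{eq:LP}) with $b=4/3$ and $c=c_0^{4/3}$.
\end{proof}

In the supremum norm, the constant of a Wiener process with general covariance can be located within a factor of two. The lower bound below is the small ball bound of \cite{DFMS03}. For $d=1$ the proposition gives $\pi/\sqrt8\le K\le\pi/\sqrt2$, whereas the upper bound in \cite{Der04} and \cite{DS06} is $\pi$.

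\begin{propo}
Let $q=\infty$, let $G=W$ be a $d$-dimensional Wiener process, and let $A$ be invertible. Let $\lam_1$ be the principal Dirichlet eigenvalue of $-\frac12\tr(AA^\top\nabla^2)$ on the unit ball. Then $\lam_1\le\kappa(A)^2\le4\lam_1$.
\end{propo}

\begin{proof}
Here $\kappa(A)^2=\ell(A)$. The inequalities of Jensen and Anderson give
$$
J_s(AW)\ge-\log\IP(\|AW\|_T\le s^{-1/2})\sim\lam_1s .
$$
For the upper bound, let $\phi>0$ be the principal eigenfunction with $\int\phi^2=1$. Let $W'$ be an independent Wiener process, and let $Z_0$ be independent of both, with density $\phi^2$. The solution of
$$
dZ=A\,dW-A\,dW'+2AA^\top\nabla\log\phi(Z)\,dt
$$
is the stationary Brownian motion with covariance $2AA^\top$ conditioned to stay in the ball forever. The process $Y=AW-Z$ satisfies $|AW_t-Y_t|\le1$ for all $t$, and
$$
dY=A\,dW'-2AA^\top\nabla\log\phi(Z)\,dt .
$$
We compare the law of $Y$ on $[0,s]$ given $W$ with the law of $AW'-Z_0$, which does not depend on $W$. Girsanov's theorem bounds the mean relative entropy, and hence the mutual information, by the energy of the drift:
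$$
I\bigl(W;Y|_{[0,s]}\bigr)\le\frac12\,\IE\int_0^s|2A^\top\nabla\log\phi(Z_t)|^2\,dt=2s\int|A^\top\nabla\phi|^2=4\lam_1s .
$$
Rescale time to $[0,1]$, and replace $Y$ by a discrete approximation with uniform error $\theta s^{-1/2}$. Lemma~\ref{le:calc}(iii) gives $J_{s/(1+\theta)^2}(AW)\le4\lam_1s$. Let $s\to\infty$ and $\theta\downarrow0$.
\end{proof}

\end{document}
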